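# Optimal Error Bounds for the Heavy Traffic Queue Length in a Large Switch under Markovian Arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mou and Maguluri found the heavy-traffic limit of the mean sum queue length in an $N\times N$ input queued switch under MaxWeight scheduling and Markovian arrivals, with $N$ fixed. We determine the worst-case error of their formula. At load $1-\epsilon$, it is $O(bN^2\log(2/\epsilon))$ in both directions, where $b$ measures the burstiness of a single queue. This holds for all $N$ and $\epsilon$, and under arbitrary correlation between queues. The constant depends only on how far the arrival rates are from uniform. For small $\epsilon$, an example attains the bound in $N$, $b$ and $\epsilon$ simultaneously.

For nondegenerate traffic, the formula is therefore asymptotically exact when $\epsilon=N^{-\beta}$ with any $\beta>1$. The earlier range was $\beta>4$, for i.i.d. arrivals. We also show that the formula can fail for every $\beta<1$. The main tool is a state space collapse result whose constants do not depend on $N$.

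## 1. Introduction

The input queued switch is a standard model of a data center network. It consists of an $N\times N$ matrix of queues, and in each time slot a scheduler serves the queues of one permutation. The MaxWeight algorithm [15] chooses a permutation with the largest total queue length.

Suppose that every port has load $1-\epsilon$, and let $T$ be the steady-state sum of the queue lengths. For arrivals modulated by a finite Markov chain, Mou and Maguluri [11] showed that
$$E[T]=\Gamma/\epsilon+o(1/\epsilon)\qquad\text{as }\epsilon\to0,$$
where $\Gamma$ is an explicit function of the asymptotic covariances of the arrivals. Their proof gives an error of order $\epsilon^{-1/2}$, with a constant whose growth in $N$ is not quantified. Since switches are large, it is natural to ask how heavy the traffic must be, in terms of $N$, for this formula to be accurate.

### 1.1 Main contributions

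Write the arrival rate matrix as $(1-\epsilon)v$, where $v$ is doubly stochastic with positive entries. Choose $\kappa\ge1$ such that $1/\kappa\le Nv_{ij}\le\kappa$ for all $i,j$. Our main result, Theorem 1, is
$$\left|E[T]-\frac{\Gamma}{\epsilon}\right|\le C(\kappa)\,bN^2\log\frac2\epsilon\qquad\text{for all }N\ge2,\ 0<\epsilon<1. \tag{1}$$
Here $b$ bounds each entry of the solution of the Poisson equation for the arrivals. The mixing assumption of [11] bounds $b$, so (1) needs no additional hypothesis.

Theorem 2 shows that (1) is optimal. For every $N\ge3$ and all small $\epsilon$, there are Markovian arrivals with uniform rates whose error is of order $bN^2\log(1/\epsilon)$. There are also arrivals, i.i.d. across time, for which $\Gamma$ is of order $N$ but $E[T]>N^2/2$.

Thus, when $b$ and $\kappa$ are bounded and $\Gamma$ is of order $N$, the formula is asymptotically exact if $\epsilon=o(1/(N\log N))$. It can fail if $N\epsilon\to\infty$.

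Both directions of (1) rest on a new form of state space collapse. The usual drift argument bounds the Euclidean distance from the queue length matrix to a cone, and loses powers of $N$. We show instead that a deterministic version of the switch halves its distance to the cone in the *maximum* norm, with constants independent of $N$. Some of the $N^2$ arrival streams will typically be too irregular for this statement to apply directly. We replace those streams by smooth ones and bound the effect of the replacement in the Euclidean norm.

### 1.2 Related literature

The drift method is due to Eryilmaz and Srikant [2]. Maguluri and Srikant [10] used it to find the heavy-traffic limit of the switch under i.i.d. arrivals. Their bounds cover uniform Bernoulli traffic with $\epsilon=N^{-\beta}$ for $\beta>4$; see also [8]. The test function that we use comes from [9], and correlation between queues was treated in [6].

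The closest error bound is that of Hurtado-Lange, Varma and Maguluri [7]. For i.i.d. arrivals they prove an error of $O(\log(1/\epsilon))$, with a constant that depends on the switch. Our logarithm arises from the same balance as theirs, between the tail of the collapse and the rarity of unused service. A separate line of work, surveyed in [12] and recently advanced in [1], seeks policies with the best order of growth in $N$ and $\epsilon$. It does not identify the leading constant under MaxWeight.

Several of our tools are borrowed. Correcting a test function by a solution of the Poisson equation is classical, and it is combined with drift and transform methods in [3, 5]. Sharifnassab, Tsitsiklis and Golestani [14] viewed MaxWeight as a nonexpansive subgradient system and obtained fluctuation bounds with network-dependent constants. Using an earlier iterate as the reference point in a subgradient inequality is an idea from last-iterate analysis in optimization [13].

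### 1.3 Notation

Matrices are regarded as vectors in $\mathbb R^{N^2}$, with inner product $\langle\cdot,\cdot\rangle$, Euclidean norm $\|\cdot\|$, and entrywise norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$. The all-ones matrix is $\mathbf 1$. Inequalities and the parts $x^\pm=\max(\pm x,0)$ are taken entrywise, and a scalar compared with a matrix is compared with each entry. We write $r_i(x)$, $c_j(x)$ and $\mu(x)$ for the *averages* of row $i$, of column $j$ and of all entries of $x$. The indicator function is $\mathcal I(\cdot)$. Positive constants $C,c$ depend only on $\kappa$ and may change from line to line.

Section 2 collects facts about Markov chains. Section 3 illustrates the drift identity on a single queue. Section 4 contains the results for the switch, and Section 5 concludes.

## 2. Preliminaries

### 2.1 Moment bounds from a drift condition

**Lemma 1.** *Let $Z\ge0$ be a function with finite sublevel sets on the countable state space of a Markov chain. Suppose that its one-step increments are bounded, and that its drift is at most a negative constant outside a finite set. Then the chain has a stationary distribution, and $Z$ has finite moments of all orders under every stationary distribution.*

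This follows from Hajek's bound [4, Theorem 2.3], which gives $E_x[e^{\theta Z_t}]\le\rho^te^{\theta Z(x)}+K$ for some $\theta>0$, $\rho<1$ and $K<\infty$. Tightness yields a stationary distribution. Truncating $e^{\theta Z}$ and letting $t\to\infty$ shows that its stationary mean is at most $K$.

### 2.2 The Poisson equation

Let $\{X^t\}$ be a stationary, irreducible, finite-state Markov chain with kernel $P$. Let $f\ge0$ have stationary mean $\lambda$. There is a unique function $h$ with
$$h-Ph=f-\lambda,\qquad E[h(X^0)]=0. \tag{2}$$
Let $b\ge\max(1,\|h\|_\infty)$. The variables $D^t=h(X^{t+1})-Ph(X^t)$ are martingale differences, and
$$\Xi_t:=\sum_{k<t}\big(f(X^k)-\lambda\big)=\sum_{k<t}D^k+h(X^0)-h(X^t).$$
Hence the asymptotic variance $\sigma^2=\lim_t \operatorname{Var}(\Xi_t)/t$ satisfies
$$\sigma^2=E[(D^0)^2]=E\big[\big((f-\lambda)(h+Ph)\big)(X^0)\big]\le4b\lambda. \tag{3}$$

Each queue of a large switch has a small arrival rate, so we need a deviation bound that takes $\lambda$ into account.

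**Lemma 2.** *If $0<\gamma\le1$ and $x\ge\gamma\lambda\tau$, then*
$$\Pr\Big(\max_{t\le\tau}|\Xi_t|\ge x\Big)\le4e^{-\gamma x/(64b)}.$$

Appendix A contains the proof.

## 3. Single Server Queue

Take $\lambda=1-\epsilon$ above, and consider a nonnegative process
$$R^{t+1}=R^t+f(X^t)-1+u^t,\qquad u^t\in\{0,1\}.$$
We assume that $(R^t,u^t,X^t)$ is stationary and adapted to a filtration in which $X^t$ is Markov, and that $E[(R^0)^2]<\infty$. The server may idle while work is present, so the model also describes one row of a switch.

**Proposition 1.**
$$\left|E[R^0]-\frac{\sigma^2}{2\epsilon}-\frac{E[R^0u^0]}{\epsilon}\right|\le\|h\|_\infty+\frac12.$$

*Proof.* The variable $y^t=R^t+h(X^t)$ satisfies $y^{t+1}=y^t+(u^t-\epsilon)+D^t$. Stationarity of its first two moments gives $E[u^0]=\epsilon$ and
$$2\epsilon E[R^0]=\sigma^2+\epsilon(1-\epsilon)+2E[y^0u^0].$$
Finally, $|E[h(X^0)u^0]|\le\epsilon\|h\|_\infty$. ∎

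**Discussion.** A work-conserving server has $R^0u^0=0$, so its error is bounded. Results of this kind are known [3]. A switch can waste service at a port that has a long queue, and our task is to bound the analogue of $E[R^0u^0]$ sharply in $N$.

## 4. Input Queued Switch

### 4.1 Mathematical model

Let $\mathcal F$ be the set of doubly stochastic $N\times N$ matrices. Let $\mathcal C$ be the set of nonnegative matrices whose row and column sums are at most one. Every matrix in $\mathcal C$ is dominated by one in $\mathcal F$.

The arrivals are $A^t=f(X^t)$, where $\{X^t\}$ is an irreducible finite-state Markov chain and $f$ takes nonnegative integer matrix values. Their mean is $\lambda=(1-\epsilon)v$, where
$$v\in\mathcal F,\qquad \frac1{\kappa N}\le v_{ij}\le\frac\kappa N.$$
Define $h$ and $D^t$ entrywise as in Section 2.2, and set
$$b=\max\Big(1,\ \max_x\|h(x)\|_\infty\Big).$$

In slot $t$ a permutation matrix $S^t$ is scheduled, and
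$$Q^{t+1}=(Q^t+A^t-S^t)^+=Q^t+A^t-S^t+U^t.$$
The unused service satisfies $0\le U^t\le S^t$ and $\langle U^t,Q^t\rangle=0$. The departures are $\hat S^t=S^t-U^t$. In steady state we often omit the time index, and we write $T=\sum_{ij}Q_{ij}$.

Let $\sigma_i^2$, $\tilde\sigma_j^2$ and $\sigma_{\rm tot}^2$ be the asymptotic variances of the arrivals to row $i$, to column $j$ and to the whole switch. The heavy-traffic constant is
$$\Gamma=\frac12\Big(\sum_i\sigma_i^2+\sum_j\tilde\sigma_j^2-\frac{\sigma_{\rm tot}^2}{N}\Big). \tag{4}$$
This is the constant of [11], evaluated at the given $\epsilon$. (The display in Theorem 2 of the arXiv version omits a factor $N/2$, which is present in its Corollary 1 and its prelimit bounds.)

### 4.2 MaxWeight algorithm

Let $W(x)=\max_{s\in\mathcal F}\langle s,x\rangle$. MaxWeight chooses $S^t$ with $\langle S^t,Q^t\rangle=W(Q^t)$. Ties may be broken by any fixed, possibly randomized, function of $(Q^t,X^t)$. Note that $\hat S^t$ maximizes $\langle\cdot,Q^t\rangle$ over $\mathcal C$.

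#### 4.2.1 Geometric observations

Let $\mathcal L$ be the subspace of matrices of the form $(w_i+\tilde w_j)_{ij}$, and let $\mathcal K$ be the cone of nonnegative matrices in $\mathcal L$. The orthogonal projection $x_\parallel$ of $x$ onto $\mathcal L$ satisfies
$$(x_\parallel)_{ij}=r_i(x)+c_j(x)-\mu(x),\qquad
\|x_\parallel\|^2=N\sum_ir_i(x)^2+N\sum_jc_j(x)^2-N^2\mu(x)^2. \tag{5}$$
In particular, $\|x_\parallel\|_\infty\le3\|x\|_\infty$ and $\Gamma=\frac N2E\|D_\parallel\|^2$.

For $p\in\mathcal L$ and $s\in\mathcal F$ we have $\langle s,p\rangle=N\mu(p)$. So $x$ and $x-p$ have the same maximizers in $\mathcal F$, and the nonnegative functions
$$g(x)=W(x)/N-\mu(x),\qquad G(x)=W(x)-\langle v,x\rangle$$
are invariant under translation by $\mathcal L$. Since $v-\mathbf 1/(\kappa N)\in(1-1/\kappa)\mathcal F$,
$$Ng(x)\le\kappa G(x). \tag{6}$$

**Lemma 3.** *Let $s\in\mathcal F$ maximize $\langle\cdot,x\rangle$. There are numbers*
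$$w_i\ge r_i(x)-\frac{W(x)}{2N},\qquad \tilde w_j\ge c_j(x)-\frac{W(x)}{2N}$$
*such that $x_{ij}\le w_i+\tilde w_j$, with equality when $s_{ij}>0$. Consequently, if $s_{ij}>0$, then*
$$x_{ij}\ge r_i(x)+c_j(x)-W(x)/N=(x_\parallel)_{ij}-g(x). \tag{7}$$

*Proof.* Take an optimal dual solution of the assignment problem, shifted so that $\sum_iw_i=\sum_j\tilde w_j=W(x)/2$. Complementary slackness gives the equality. Averaging the dual constraints over a row or a column gives the lower bounds. ∎

### 4.3 Stability

**Proposition 2.** *The chain $(Q^t,X^t)$ has a stationary distribution. Under any such distribution, $\|Q\|$ has all moments, each row and column of $E[U]$ sums to $\epsilon$, and*
$$E[T]\le5bN^2/\epsilon,\qquad \Gamma\le2bN^2.$$

*Proof.* Put $Y^t=Q^t+h(X^t)$. By (2),
$$Y^{t+1}=Y^t+\lambda-\hat S^t+D^t. \tag{8}$$
Given the history through slot $t$, the term $D^t$ has mean zero. Since $\langle\lambda,Q^t\rangle\le(1-\epsilon)W(Q^t)$, the conditional drift of $\|Y^t\|^2$ is at most
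$$-2\epsilon W(Q^t)+4bN+2N+E\big[\|D^t\|^2\mid X^t\big].$$
We have $W(Q)\ge\|Q\|/N$. By concavity of the square root, Lemma 1 therefore applies to $\|Y^t\|$.

Now (3) gives $E\|D\|^2\le4bN$, which bounds $\Gamma$. Setting the mean drift to zero gives $E[W(Q)]\le5bN/\epsilon$, and $T\le NW(Q)$. Finally, $E[U]=E[S]-\lambda$. ∎

From now on, the switch is in any one of its stationary distributions.

### 4.4 Heavy-traffic analysis

#### 4.4.1 State space collapse under the MaxWeight policy

For $M\ge0$, define
$$\mathcal K_M=\{x:\|x-p\|_\infty\le M\text{ for some }p\in\mathcal K\},\qquad d_M(x)=\min_{z\in\mathcal K_M}\|x-z\|.$$
The set $\mathcal K_M$ is closed and convex, and it is preserved by $z\mapsto z^+$. Its nearest point to a nonnegative matrix is therefore nonnegative.

**Proposition 3.** *There are $\epsilon_0,C_0>0$, depending only on $\kappa$, such that for $\epsilon\le\epsilon_0$ and all integers $M\ge C_0b$,*
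$$E[d_M(Q)^2]\le Cb^2N^2e^{-cM/b}.$$

In words, $Q$ is close to a point of the cone, and the deviation of a typical entry has an exponential tail on the scale $b$, whatever the size of the switch. The proof uses the following deterministic version of the dynamics.

**Definition.** A *$\Delta$-path* on $[0,\tau]$ is a sequence of nonnegative matrices $q_0,\dots,q_\tau$ with
$$q_t=q_{t-1}+v+\xi_t-\xi_{t-1}-s_t+u_t,$$
where $\xi_0=0$ and, for $1\le t\le\tau$,
$$\|\xi_t\|_\infty\le\Delta,\quad s_t\in\mathcal F,\quad\langle s_t,q_t\rangle=W(q_t),\quad0\le u_t\le s_t,\quad\langle u_t,q_t\rangle=0.$$

**Lemma 4.** *There are $\delta\in(0,1)$, $C_1>0$ and an integer $H$, depending only on $\kappa$, with the following property. Let $M\ge1/\delta$ be an integer and $\tau=HNM$. Let $(q_t)$ be a $\delta M$-path on $[0,\tau]$ with $\|q_0-p\|_\infty\le M$ for some $p\in\mathcal K$. Then $q_t-p\ge-C_1M$ for all $t$, and $q_\tau\in\mathcal K_{M/2}$.*

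This is the central step of the paper, and its proof occupies Appendix B.

*Proof of Proposition 3.* Fix an integer $M\ge12/\delta$ and let $\tau=HNM$. Call queue $(i,j)$ *irregular* if
$$\max_{t\le\tau}\Big|\sum_{k<t}(A^k_{ij}-v_{ij})\Big|>\frac{\delta M}4,$$
and put
$$\Lambda_{ij}=\Big(M+\sum_{k<\tau}A^k_{ij}\Big)\,\mathcal I\big((i,j)\text{ is irregular}\big).$$

**Claim 1.** *On every sample path, $d_{M/2}(Q^\tau)\le d_M(Q^0)+C\|\Lambda\|$.*

We deduce the claim from Lemma 4 in Appendix C.1.

Let $\epsilon_0=\delta/(8\kappa H)$. For one queue, write $\Xi^*=\max_{t\le\tau}|\Xi_t|$. Since $v_{ij}\tau\le\kappa HM$ and $\epsilon\le\epsilon_0$, irregularity implies $\Xi^*>\delta M/8$. Hence
$$\Lambda_{ij}\le C\,\Xi^*\,\mathcal I(\Xi^*>\delta M/8).$$
Lemma 2 applies with $\gamma=\epsilon_0$ to every $x\ge\delta M/8$. Integrating the tail gives $E[\Lambda_{ij}^2]\le Cb^2e^{-cM/b}$. This step needs no independence between queues.

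Set $\phi(M)=E[d_M(Q)^2]^{1/2}$. Claim 1 at scale $2M$, stationarity and Minkowski's inequality give
$$\phi(M)\le\phi(2M)+CbNe^{-cM/b}.$$
Since $E\|Q\|^2<\infty$, dominated convergence gives $\phi(2^kM)\to0$. For $M\ge C_0b$ with $C_0=12/\delta$, we conclude that
$$\phi(M)\le CbN\sum_{k\ge0}e^{-c2^kM/b}\le CbNe^{-cM/b}.\qquad∎$$

#### 4.4.2 Upper and lower bounds under the MaxWeight policy

**Theorem 1.** *There is a constant $C$, depending only on $\kappa$, such that for all $N\ge2$, all $\epsilon\in(0,1)$ and all arrival processes as in Section 4.1, the MaxWeight switch satisfies*
$$\left|E\Big[\sum_{ij}Q_{ij}\Big]-\frac\Gamma\epsilon\right|\le C\,bN^2\log\frac2\epsilon.$$

**Corollary 1.** *Suppose, as in [11], that $A^t_{ij}\le A_{\max}$ and that*
$$|E[A^m_{ij}\mid X^0]-\lambda_{ij}|\le2A_{\max}C_{\max}\alpha_{\max}^m\qquad(m\ge1)$$
*with $\alpha_{\max}<1$. Then Theorem 1 holds with $b$ replaced by $A_{\max}\big(1+2C_{\max}/(1-\alpha_{\max})\big)$.*

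Indeed, in this case $h=\sum_{m\ge0}(P^mf-\lambda)$.

**Corollary 2.** *Consider a sequence of switches in which $\kappa$ and $b$ are bounded and $\Gamma/N$ is bounded away from zero. Then*
$$\epsilon E[T]/\Gamma=1+O\big(N\epsilon\log(2/\epsilon)\big).$$
*In particular, the ratio tends to one if $N\to\infty$ and $\epsilon=N^{-\beta}$ with $\beta>1$.*

For example, if the queues have independent arrivals with asymptotic variances $\sigma_{ij}^2$, then $\Gamma=(1-\frac1{2N})\sum_{ij}\sigma_{ij}^2$. Uniform Bernoulli traffic has $\kappa=b=1$ and $\sum_{ij}\sigma_{ij}^2=(1-\epsilon)(N-1+\epsilon)$.

*Proof of Theorem 1.* For $\epsilon>\epsilon_0$, Proposition 2 suffices. Assume $\epsilon\le\epsilon_0$. Projecting (8) onto $\mathcal L$ gives
$$Y^{t+1}_\parallel=Y^t_\parallel+\Big(U^t_\parallel-\frac\epsilon N\mathbf 1\Big)+D^t_\parallel.$$
The stationary drift of $\|Y_\parallel\|^2$ is zero, and $h$ has mean zero. Therefore
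$$\frac{2\epsilon}NE[T]=\frac{2\Gamma}N+2E\langle Q_\parallel,U\rangle+2E\langle h(X)_\parallel,U\rangle+E\Big\|U_\parallel-\frac\epsilon N\mathbf 1\Big\|^2.$$
Proposition 2 gives $E\|U\|_1=N\epsilon$ and $E[U_\parallel]=\epsilon\mathbf 1/N$. By (5),
$$\|U_\parallel\|^2\le2\|U\|_1/N\le2.$$
So the last term lies in $[0,2\epsilon]$. Also $|E\langle h(X)_\parallel,U\rangle|\le3bN\epsilon$. It follows that
$$\left|E[T]-\frac\Gamma\epsilon-\frac N\epsilon E\langle Q_\parallel,U\rangle\right|\le4bN^2. \tag{9}$$

It remains to bound $E\langle Q_\parallel,U\rangle$ on both sides. Let $M\ge C_0b$ be an integer.

For the lower bound, write $Q=z+e$ with $z\in\mathcal K_M$ and $\|e\|=d_M(Q)$. Then $z_\parallel\ge-3M$ and $\langle e_\parallel,U\rangle=\langle e,U_\parallel\rangle\ge-\sqrt2\,\|e\|$. Proposition 3 gives
$$E\langle Q_\parallel,U\rangle\ge-3MN\epsilon-CbNe^{-cM/b}. \tag{10}$$

For the upper bound, if $U_{ij}=1$ then $S_{ij}=1$ and $Q_{ij}=0$. So $(Q_\parallel)_{ij}\le g(Q)$ by (7). The next claim, established in Appendix C.2, controls $g(Q)$.

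**Claim 2.** *For all integers $M\ge C_0b$, we have $E\big[(g(Q)-(2\kappa+4)M)^+\big]\le Cbe^{-cM/b}$.*

Since $\|U\|_1\le N$, we obtain
$$E\langle Q_\parallel,U\rangle\le(2\kappa+4)MN\epsilon+CbNe^{-cM/b}. \tag{11}$$

Take $M=\lceil C'b\log(2/\epsilon)\rceil$, with $C'=C'(\kappa)$ so large that $M\ge C_0b$ and the exponentials in (10) and (11) are at most $\epsilon$. Then
$$|E\langle Q_\parallel,U\rangle|\le CbN\epsilon\log(2/\epsilon),$$
and (9) completes the proof. ∎

#### 4.4.3 Optimality of the error term

**Theorem 2.** *The following hold under MaxWeight with any tie-breaking rule.*

*(a) For all integers $N\ge3$ and $B\ge1$, and all $\epsilon\le1/2$, there is an aperiodic Markovian arrival process with $\kappa=1$ and $b\le440B$ such that*
$$E[T]-\frac\Gamma\epsilon\ge BN^2\Big(\frac12\log\frac1\epsilon-200\Big).$$

*(b) For all even $N\ge40000$ and all $\epsilon\le10^{-4}$, there is an arrival process, i.i.d. across time, with $\kappa=50$, $b\le400$ and $N\le\Gamma\le5N$, such that $E[T]>N^2/2$.*

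The constructions are in Appendix D. Part (a) shows that Theorem 1 has the right order in $N$, $b$ and $\epsilon$. In particular, the logarithm cannot be removed even for a fixed $3\times3$ switch. In part (b), $\epsilon E[T]/\Gamma\ge N\epsilon/10$, so the exponent $1$ in Corollary 2 cannot be lowered.

## 5. Conclusion

For arrival rates within a fixed factor of uniform, the worst-case error of the heavy-traffic formula for the MaxWeight switch is of order $bN^2\log(1/\epsilon)$. Along $\epsilon=N^{-\beta}$, the critical exponent for its validity is $\beta=1$.

We have not determined the best dependence on $\kappa$, nor settled the conclusion of Corollary 2 for $\epsilon$ between $1/(N\log N)$ and $1/N$. Both examples in Theorem 2 use correlation between queues, and we do not know whether the error is smaller for independent queues.

## Appendix A. Proof of Lemma 2

Let $\theta=\pm\gamma/(16b)$. At a given state, put $w=1+\theta h\ge1/2$ and $y=\theta(f-\lambda)$. By (2) and $1-a\le e^{-a}$,
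$$e^y(1+\theta Ph)=e^y(w-y)\le w\,e^{y\theta h/w}\le w\,e^{2b\theta^2(f+\lambda)}.$$
Since $\sum_{k<t}(f(X^k)+\lambda)=\Xi_t+2\lambda t$, the process
$$\big(1+\theta h(X^t)\big)\exp\big\{(\theta-2b\theta^2)\Xi_t-4b\theta^2\lambda t\big\}$$
is a nonnegative supermartingale with initial mean one. If $t\le\tau$ and $\operatorname{sign}(\theta)\,\Xi_t\ge x$, its value is at least
$$\tfrac12\exp\{|\theta|x/2-|\theta|\gamma\lambda\tau/4\}\ge\tfrac12e^{|\theta|x/4}.$$
Apply the maximal inequality for each sign of $\theta$. ∎

## Appendix B. Proof of Lemma 4

### B.1 Estimates along a path

Consider a $\Delta$-path with $\Delta=\delta M\ge1$. For $t'\le t$, put
$$\omega_i(t',t)=\sum_{t'<k\le t}r_i(u_k),\qquad \tilde\omega_j(t',t)=\sum_{t'<k\le t}c_j(u_k).$$
The definition of a path gives
$$q_t-q_{t'}\le\kappa(t-t')/N+2\Delta, \tag{12}$$
$$|r_i(q_t-q_{t'})-\omega_i(t',t)|\le2\Delta,\qquad|c_j(q_t-q_{t'})-\tilde\omega_j(t',t)|\le2\Delta. \tag{13}$$

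**Claim 3.** *For every matrix $z\ge0$ and all $t'\le t$,*
$$\tfrac12\|q_t-\xi_t-z\|^2+\sum_{t'<k\le t}\big(G(q_k)-G(z)\big)\le\tfrac12\|q_{t'}-\xi_{t'}-z\|^2+2N\Delta(t-t').$$

*Proof.* The increment of $\frac12\|q_k-\xi_k-z\|^2$ at step $k$ is at most $\langle q_k-\xi_k-z,\ v-s_k+u_k\rangle$. We have
$$\langle q_k-z,v-s_k\rangle\le G(z)-G(q_k),\qquad\langle q_k-z,u_k\rangle\le0,\qquad\|v-s_k+u_k\|_1\le2N.$$
Sum over $k$. ∎

The next claim turns a time average into a bound at every time.

**Claim 4.** *Let $\eta\ge\delta$. Suppose that $G(q_{t_0})\le\eta NM$, that $\sum_{t_0<k\le\tau}G(q_k)\le(\eta NM)^2$, and that $\|q_t-z\|\le\eta NM$ on $[t_0,\tau]$. Then*
$$W(q_t)\le\langle v,z\rangle+5\kappa\eta NM\qquad(t_0\le t\le\tau).$$

*Proof.* The $\lceil\eta NM\rceil$ consecutive integers ending at $t$ either include $t_0$ or lie in $(t_0,\tau]$. In both cases there is $k\in[t_0,t]$ with $t-k\le\eta NM$ and $G(q_k)\le\eta NM$. Since $\|v\|^2\le\kappa$,
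$$W(q_k)=G(q_k)+\langle v,q_k\rangle\le\langle v,z\rangle+(1+\sqrt\kappa)\eta NM.$$
By (12), $W(q_t)\le W(q_k)+(\kappa+2)\eta NM$. ∎

The last claim controls individual entries.

**Claim 5.** *Let $t_0<t_1$ and $x_t=q_t-(q_{t_0})_\parallel$. Let $\zeta\ge2\Delta$ and $R\ge0$. Suppose that $W(x_t)\le N\zeta$ on $[t_0,t_1]$ and that $x_{t_0}\ge-R$. Write $\omega_i=\omega_i(t_0,t_1)$ and $\tilde\omega_j=\tilde\omega_j(t_0,t_1)$.*

*(a) On $[t_0,t_1]$ we have $x_t\ge-4\zeta-\big(R-(t-t_0)/(\kappa N)\big)^+$.*

*(b) If $(q_{t_0})_\parallel\ge-V$ with $V\ge0$, then all $\omega_i$ and $\tilde\omega_j$ are at most $V+3\zeta$.*

*(c) Fix $(i,j)$. If $\omega\ge\max(\zeta,\omega_i,\tilde\omega_j)$ and $t_1-t_0\ge\kappa NR+50N\omega$, then $x_{t_1,ij}\le205\kappa\omega$.*

*Proof.* The row and column averages of $x_{t_0}$ vanish. By (13),
$$|r_i(x_t)-\omega_i(t_0,t)|\le\zeta,\qquad|c_j(x_t)-\tilde\omega_j(t_0,t)|\le\zeta. \tag{14}$$
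For $t\in(t_0,t_1]$, the matrix $s_t$ maximizes $\langle\cdot,x_t\rangle$. By Lemma 3, the dual variables of $x_t$ are all at least $-2\zeta$, and every entry with $s_{t,ij}>0$ has $x_{t,ij}\ge-3\zeta$.

(a) If an entry is served during $(t_0,t]$, it is at least $-3\zeta$ at its last service time, and it loses at most $2\Delta$ afterwards. If it is not served, it is at least $-R+(t-t_0)/(\kappa N)-2\Delta$ at time $t$.

(b) If $\omega_i>0$, take the last $t\le t_1$ at which $u_{t,il}>0$ for some $l$. Then $q_{t,il}=0$ and $s_{t,il}>0$. By (7) and (14),
$$V\ge x_{t,il}\ge\omega_i-3\zeta.$$
Columns are handled in the same way.

(c) Let $\ell=\lceil49N\omega\rceil\le50N\omega$ and $t'=t_1-\ell$. By (a), $x_t\ge-4\omega$ on $[t',t_1]$. Together with (14), this gives $\sum_lx^+_{t',il}\le6N\omega$. Hence the set
$$\mathcal E=\{l:x_{t',il}>24\kappa\omega\}$$
has at most $N/(4\kappa)$ elements, and $\sum_{l\in\mathcal E}v_{il}\le1/4$.

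Sum the path equation over these entries. The initial values, final values, perturbations and unused service contribute at most $6N\omega$, $4N\omega$, $N\omega$ and $N\omega$, respectively. Thus
$$\sum_{t'<t\le t_1}\ \sum_{l\in\mathcal E}s_{t,il}\le12N\omega+\ell/4<\ell/2.$$
So at more than half of the times $t\in(t',t_1]$, there is $l\notin\mathcal E$ with $s_{t,il}>0$. At such a time (12) gives $x_{t,il}\le75\kappa\omega$, and so the dual variable of row $i$ satisfies
$$w_i=x_{t,il}-\tilde w_l\le77\kappa\omega.$$
Likewise, $\tilde w_j\le77\kappa\omega$ at more than half of these times. At a time when both bounds hold, $x_{t,ij}\le154\kappa\omega$. One more use of (12) gives $x_{t_1,ij}\le205\kappa\omega$. ∎

### B.2 Completion of the proof

Choose the constants in the following order:
$$C_1=153\kappa,\quad\eta=10^{-6}\kappa^{-3},\quad J=\lceil2C_1/\eta\rceil,\quad H_2=\lceil\kappa C_1+50\rceil,\quad H_1=(J+1)H_2,$$
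$$H_0=\lceil8(2H_1+3)/\eta^2\rceil,\qquad H=H_0+H_1,\qquad\delta=1/(4HH_0).$$

**Step 1: bounds on the whole interval.** Apply Claim 3 with $z=p$ and $t'=0$. Since $G(p)=0$ and $4\delta H\le1$,
$$\tfrac12\|q_t-\xi_t-p\|^2+\sum_{k=1}^tG(q_k)\le N^2M^2. \tag{15}$$
Thus $\|q_t-p\|\le2NM$. Also $G(q_0)=G(q_0-p)\le2NM$. Claim 4, with $2$ in place of $\eta$, gives
$$W(q_t)\le N\mu(p)+10\kappa NM\le N\mu(q_0)+11\kappa NM.$$

So Claim 5 applies on $[0,\tau]$ with $\zeta=11\kappa M$, $R=4M$ and $V=3M$. It gives $x_t\ge-48\kappa M$ and $\omega_i,\tilde\omega_j\le36\kappa M$. By (14) and (5), $(x_t)_\parallel\le105\kappa M$. Consequently, for all $t\le\tau$,
$$q_t-p\ge-C_1M,\qquad q_t-(q_t)_\parallel\ge-C_1M,\qquad\omega_i(0,\tau),\ \tilde\omega_j(0,\tau)\le C_1M. \tag{16}$$
This proves the first assertion of the lemma.

**Step 2: the maximum weight settles.** Let $\tau_0=H_0NM$, and let $t_*$ minimize $G(q_t)$ on $[1,\tau_0]$. By (15), $G(q_{t_*})\le NM/H_0$.

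When $z=q_{t'}$, the right side in Claim 3 is at most
$$(\delta^2/2+2\delta H)N^2M^2\le N^2M^2/H_0.$$
Apply this with $t'=t_*$ and $t=\tau_0$, where all the summands $G(q_k)-G(q_{t_*})$ are nonnegative. We obtain a time $t^*\in[\tau_0-NM,\tau_0]$ with $G(q_{t^*})\le2NM/H_0$. Indeed, either $t_*$ lies in this interval, or we can average over the last $NM$ summands.

Now apply Claim 3 with $t'=t^*$ and $z=q_{t^*}$. For $t^*\le t\le\tau$,
$$\tfrac12\|q_t-\xi_t-z\|^2+\sum_{t^*<k\le t}G(q_k)\le\frac{2H_1+3}{H_0}N^2M^2\le\frac{(\eta NM)^2}8.$$
Since $\delta\le\eta/2$ and $2/H_0\le\eta$, Claim 4 applies from time $t^*$. By (6),
$$\langle v,z\rangle\le W(z)\le N\mu(z)+\kappa\eta NM.$$
By (13), $\mu(z)\le\mu(q_{t'})+2\Delta$ for all $t'\ge t^*$. Setting $\zeta=8\kappa\eta M$, we conclude that
$$W(q_t)\le N\mu(q_{t'})+N\zeta\qquad\text{for all }t,t'\in[\tau_0,\tau]. \tag{17}$$

Split $[\tau_0,\tau]$ into $J+1$ blocks of length $H_2NM$. By (16) and (17), Claim 5 applies to each block with this $\zeta$ and with $R=C_1M$. The length condition in part (c) holds whenever $\omega\le M$.

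**Step 3: the projection becomes almost nonnegative.** Fix $(i,j)$. By (16), one of the first $J$ blocks, say $[t_0,t_1]$, has
$$\omega_i+\tilde\omega_j\le2C_1M/J\le\zeta.$$
Claim 5(c) with $\omega=\zeta$, together with $q_{t_1}\ge0$, gives $((q_{t_0})_\parallel)_{ij}\ge-205\kappa\zeta$.

Let $t_2$ be the start of the last block. From $t_0$ to $t_2$, each row and column average decreases by at most $\zeta$, by (13). The overall average increases by at most $\zeta$, by (17) and $N\mu\le W$. Since $(i,j)$ was arbitrary, (5) yields
$$(q_{t_2})_\parallel\ge-V,\qquad V:=208\kappa\zeta.$$

**Step 4: the last block.** By Claim 5(b), every row and column has $\omega_i,\tilde\omega_j\le211\kappa\zeta\le M$ on $[t_2,\tau]$. Parts (a) and (c) then give
$$-4\zeta\le q_\tau-(q_{t_2})_\parallel\le205\cdot211\,\kappa^2\zeta<M/2.$$
The matrix $p'=(q_{t_2})_\parallel+V\mathbf 1$ belongs to $\mathcal K$, and $V+4\zeta<M/2$. Hence $\|q_\tau-p'\|_\infty\le M/2$. ∎

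## Appendix C. Proofs of the Claims in Section 4

In both proofs, $z_0\ge0$ is the point of $\mathcal K_M$ nearest to $Q^0$, and $e_0=Q^0-z_0$. We fix $p\in\mathcal K$ with $\|z_0-p\|_\infty\le M$.

### C.1 Proof of Claim 1

Let $\tilde A^t_{ij}=v_{ij}$ for irregular queues, and $\tilde A^t_{ij}=A^t_{ij}$ for the others. For $1\le t\le\tau$, define
$$y_t=z_{t-1}+\tilde A^{t-1}+\hat S^t-\hat S^{t-1},\qquad z_t=y_t-\hat s_t,$$
where $\hat s_t$ is the Euclidean projection of $y_t$ onto $\mathcal C$. By the variational characterization of a projection, $\hat s_t$ maximizes $\langle\cdot,z_t\rangle$ over $\mathcal C$. In particular, it vanishes where $z_t<0$, and $\langle\hat s_t,z_t^+\rangle=W(z_t^+)$.

We first check that $q_t=z_t^+$ is a $\delta M$-path. We have $z_t=z_0+tv+\xi'_t-\sum_{k=1}^t\hat s_k$, where
$$\xi'_t=\sum_{k<t}(\tilde A^k-v)+\hat S^t-\hat S^0,\qquad\|\xi'_t\|_\infty\le\delta M/4+1\le\delta M/3.$$
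An entry receives no service while it is negative. Looking back to the last time it was nonnegative gives $z_t\ge-2\delta M/3$. So $\xi_t=\xi'_t+z_t^-$ satisfies $\|\xi_t\|_\infty\le\delta M$.

Choose $s_t\in\mathcal F$ with $s_t\ge\hat s_t$, and let $u_t=s_t-\hat s_t$. Since $\hat s_t$ already attains $W(q_t)$, so does $s_t$, and $\langle u_t,q_t\rangle=0$. Lemma 4 now gives
$$z_t-p\ge-(C_1+1)M,\qquad z_\tau^+\in\mathcal K_{M/2}. \tag{18}$$

Next, the difference $e_t=Q^t-z_t$ satisfies
$$e_t-e_{t-1}=(A^{t-1}-\tilde A^{t-1})-(\hat S^t-\hat s_t).$$
The matrices $\hat S^t$ and $\hat s_t$ are maximizers over $\mathcal C$ for $Q^t$ and $z_t$, respectively. Hence $\langle e_t,\hat S^t-\hat s_t\rangle\ge0$, and
$$\tfrac12\|e_t\|^2\le\tfrac12\|e_0\|^2+\sum_{(i,j)\text{ irregular}}\ \sum_{k=1}^te_{k,ij}\,(A^{k-1}_{ij}-v_{ij}).$$

Let $e_*=\max_{t\le\tau}\|e_t\|$. For an irregular queue, (18) gives $e_{k,ij}\le|e_{0,ij}|+(C_1+2)\Lambda_{ij}$. So the terms containing $A$ sum to at most $e_*\|\Lambda\|+C\|\Lambda\|^2$. Such a queue also has $v_{ij}\le\kappa\Lambda_{ij}/(NM)$, so the terms containing $v$ sum to at most $\kappa He_*\|\Lambda\|$. Therefore
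$$e_*^2\le\|e_0\|^2+Ce_*\|\Lambda\|+C\|\Lambda\|^2,$$
which implies $e_*\le\|e_0\|+C\|\Lambda\|$. Finally, since $Q^\tau\ge0$,
$$d_{M/2}(Q^\tau)\le\|Q^\tau-z_\tau^+\|\le\|e_\tau\|.\qquad∎$$

### C.2 Proof of Claim 2

Consider the slots $0\le t<NM$. Put $x^t=Q^t-p$, $L=(2\kappa+1)M$ and
$$Z_{ij}=|e_{0,ij}|+\Big(\sum_{t<NM}A^t_{ij}-2\kappa M\Big)^+.$$
Proposition 3, and Lemma 2 with $\gamma=1$, give $E\|Z\|^2\le Cb^2N^2e^{-cM/b}$.

After $k$ departures from queue $(i,j)$ in this window, we have $x^t_{ij}-L\le Z_{ij}-k$. Whenever the queue is scheduled with $x^t_{ij}>L$, it is nonempty and a packet departs. Hence
$$\sum_{t<NM}S^t_{ij}\,(x^t_{ij}-L-1)^+\le\sum_{k\ge1}(Z_{ij}-k)^+\le Z_{ij}^2/2.$$

At most $N$ packets depart per slot, so $-\mu(x^t)\le2M+\|e_0\|/N$. Since $g(Q^t)=\langle S^t,x^t\rangle/N-\mu(x^t)$, we obtain
$$\big(g(Q^t)-(2\kappa+4)M\big)^+\le\frac1N\sum_{ij}S^t_{ij}(x^t_{ij}-L-1)^++\frac{\|e_0\|}N.$$
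Average over $t$ and take expectations. By stationarity, the quantity in the claim is at most
$$\frac{E\|Z\|^2}{2N^2M}+\frac{E\|e_0\|}N\le Cbe^{-cM/b}.\qquad∎$$

## Appendix D. Proof of Theorem 2

### D.1 Part (a)

**Construction.** Let $n=\lfloor N/3\rfloor$, so that $2n\le N-n\le4n$. Fix a set $I$ of $N-n$ rows and a set $J$ of $n$ columns. Put $a_j=-1$ for $j\notin J$, and choose integers $a_j\in[0,4]$ for $j\in J$ so that $\sum_ja_j=0$.

Define a matrix $F$ by $F_{ij}=a_j$ for $i\in I$. Fill its other $n$ rows with integers in $[0,20]$ so that every column sums to $4(N-n)$. This is possible because $0\le(N-n)(4-a_j)\le20n$.

Divide time into i.i.d. frames, each short or long with probability $1/2$.

- A short frame has one slot. Its batch is a uniformly random permutation matrix.
- A long frame has $\ell=20BN$ slots. With probability $1/21$ its batch is $20B(\mathbf 1+F)$, which we call *skewed*. Otherwise its batch is $B(20\cdot\mathbf 1-F)$.

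Independently, each batch is deleted with probability $\epsilon$. If it is not deleted, it arrives in the first slot of its frame. Given the frame length, the mean arrival is that length times $\lambda=(1-\epsilon)\mathbf 1/N$. The frame length, the batch and the position in the frame form a finite, irreducible, aperiodic chain.

**The parameters $b$ and $\Gamma$.** Let $\tilde h$ be the sum of $A^t-\lambda$ over the remaining slots of the current frame, including the present one. Then $\tilde h-P\tilde h=f-\lambda$, and the entries of $\tilde h$ lie in $[-20B,420B]$. Centering gives $b\le440B$.

The increment $D^t$ vanishes unless a frame begins at $t+1$. In that case it equals the arrivals of the frame minus $\lambda$ times its length. All column sums of $D^t$ are equal, so (4) reduces to $\Gamma=\frac12\sum_i\sigma_i^2$. For $i\in I$, the row sum of an undeleted batch equals the frame length, so $\sigma_i^2\le\epsilon\ell$.

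Let $T_I$ be the total queue length in the rows $I$. Proposition 1, applied to each of the other rows, gives
$$E[T]-\Gamma/\epsilon\ge E[T_I]-n\big(440BN+\tfrac12\big)-N\ell/2\ge E[T_I]-160BN^2. \tag{19}$$

**Forced unused service.** Let $k=\lceil6+6E[T_I]/(N\ell)\rceil$. Consider the event that $T_I\le2E[T_I]$ at time $0$ and that the $k$ frames after the current one all deliver skewed batches. By Markov's inequality and the independence of future frames, its probability is at least $\frac12\,84^{-k}$.

A skewed batch vanishes on $I\times J^c$, and the current frame adds at most $N\ell$ packets to that block. Every permutation has at least $N-2n\ge N/3$ entries in $I\times J^c$. So on this event, the unused service during those $k$ frames is at least
$$Nk\ell/3-2E[T_I]-N\ell\ge N\ell.$$
These frames lie within the first $(k+1)\ell$ slots, in which the mean total unused service is $(k+1)\ell N\epsilon$. Therefore
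$$\epsilon\ge\frac{84^{-k}}{2(k+1)}\ge336^{-k}.$$
Since $\log336<6$,
$$E[T_I]\ge\frac{N\ell(k-7)}6\ge BN^2\Big(\frac12\log\frac1\epsilon-24\Big).$$
Together with (19), this proves part (a). ∎

### D.2 Part (b)

**Construction.** Write $N=2n$ and divide the switch into four $n\times n$ blocks. Let $p=(1-\epsilon)/40000$. In each slot the following occur independently, with independent uniform $n\times n$ permutation matrices.

- With probability $p$, the upper right block receives $400$ times a permutation matrix.
- With probability $p$, the lower left block receives $400$ times a permutation matrix.
- With probability $0.99(1-\epsilon)$, both diagonal blocks receive a permutation matrix.

Then $Nv_{ij}\in\{0.02,\,1.98\}$, so we may take $\kappa=50$. Also $h=f-\lambda$, so $b\le400$. Every row and column variance lies in $[2,5]$. Since $\sigma_{\rm tot}^2\le N\sum_j\tilde\sigma_j^2$, formula (4) gives $N\le\Gamma\le5N$.

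Suppose that $E[T]\le N^2/2$. The arrivals $A^t$ are independent of $Q^t$, and $E\|A\|^2\le5N$. Setting the drift of $\|Q\|^2$ to zero gives
$$E[W(Q)]=\langle\lambda,E[Q]\rangle+\tfrac12E\|A-\hat S\|^2\le N+3N=4N. \tag{20}$$
Let $L^t$ count the queues of the lower left block that are scheduled in slot $t$ and have $Q^t_{ij}\le100$. We derive incompatible bounds on $E[L^0]$.

**Upper bound.** Let $\Phi^t$ be the sum of $\min(Q^t_{ij},100)$ over the lower left block. A queue with no arrival cannot increase $\Phi^t$. If it is counted in $L^t$, it either has unused service or decreases $\Phi^t$ by one. A queue with an arrival increases $\Phi^t$ by at most $100$ and contributes at most one to $L^t$. By stationarity,
$$E[L^0]\le101pn+N\epsilon\le110pn. \tag{21}$$

**Lower bound.** For $1\le k\le200$, let $\mathcal E_k$ be the event that an upper right batch $400\Pi$ arrives in slot $0$ and no other off-diagonal batch arrives in slots $0,\dots,k-1$. Then
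$$\Pr(\mathcal E_k)=p(1-p)^{2k-1}\ge0.99p.$$

Let $\bar A$ be the total of the diagonal-block arrivals in these slots, and put $w=W(Q^0)+W(\bar A)$. We have
$$W(\bar A)\le N+\sum_{ij}\binom{\bar A_{ij}}2,$$
and the sum has mean at most $k^2\le N$. The variable $w$ is independent of $\mathcal E_k$, so (20) gives $E[w\mid\mathcal E_k]\le6N$.

On $\mathcal E_k$, every queue of $\Pi$ has length at least $200$ at time $k$. The entries of $S^k$ outside $\Pi$ have total weight at most $w$. Since $\langle S^k,Q^k\rangle\ge\langle\Pi,Q^k\rangle$, the schedule omits at most $w/200$ entries of $\Pi$.

A permutation has equally many entries in the two off-diagonal blocks. So $S^k$ has at least $n-w/200$ entries in the lower left block, and at most $w/100$ of those queues are longer than $100$. Hence
$$E[L^k\mid\mathcal E_k]\ge n-0.015\cdot6N=0.82n.$$

Shift each $\mathcal E_k$ back by $k$ slots. The shifted events are disjoint, because $k$ is then the time since the last off-diagonal batch. By stationarity,
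$$E[L^0]\ge200\cdot0.99p\cdot0.82n>160pn.$$
This contradicts (21), so $E[T]>N^2/2$. ∎
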